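\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\Pm}{Pm\|\sum w_jC_j}
\newcommand{\Qm}{Qm\|\sum w_jC_j}

\title{A Faster Approximation Scheme for Total Weighted Completion Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximation schemes for minimizing the total weighted completion time of $n$ jobs on a fixed number $m$ of machines. Sahni gave a scheme whose running time has exponent $m-1$ in $1/\eps$ [Sahni JACM'76]. To our knowledge, this exponent has not been improved for any $m\ge 2$. We halve it, by giving a deterministic $\Ot(n(n/\eps)^{(m-1)/2})$-time scheme for identical and uniform machines. Any smaller exponent would beat the textbook dynamic program for $m$-way Partition. We also obtain an $\Ot(n+(1/\eps)^{(3m-1)/4})$-time scheme for identical machines, and an $\Ot(n^{1.5}/\sqrt{\eps})$-time scheme for half-product minimization.
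\end{abstract}

\section{Introduction}

Given $n$ jobs with processing times $p_j$ and weights $w_j$, the problem $\Pm$ asks for a schedule on $m$ identical machines that minimizes $\sum_j w_jC_j$. Here $C_j$ is the completion time of job $j$, and $m\ge2$ is a constant. In the more general problem $\Qm$, the machines are uniform: machine $a$ has speed $s_a$ and needs time $p_j/s_a$ for job $j$. Both are among the oldest problems in scheduling theory, and both are NP-hard already for two machines~\cite{BCS74}.

The dynamic program of Rothkopf~\cite{Rot66} and of Lawler and Moore~\cite{LM69} solves $\Pm$ in $O(nT^{m-1})$ time, where $T=\sum_jp_j$. Sahni~\cite{Sah76} gave a fully polynomial time approximation scheme (FPTAS) that runs in $O(n(n^2/\eps)^{m-1})$ time, and in $O(n^2/\eps)$ time when $m=2$. The trimming technique, as formalized by Woeginger~\cite{Woe00}, also applies to uniform machines. It keeps $(n/\eps)^{m-1}$ states per job, up to logarithmic factors. These schemes all discretize the loads of $m-1$ machines at resolution $\eps$ or finer, and we know of no FPTAS for general weights with a smaller exponent of $1/\eps$. This leaves a basic question: is $m-1$ the right exponent?

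Recent results might suggest that it is. Bringmann, D\"urr and W\k{e}grzycki~\cite{BDW26} showed that an exact algorithm for $\Pm$ with running time $2^{o(n)}T^{m-1-\delta}$, for any $\delta>0$, would contradict the Strong Exponential Time Hypothesis (SETH). Chen, Hu, Lian, Mao and Zhang~\cite{CHL+26} obtained randomized $\Ot(n+(1/\eps)^{m-1})$-time schemes for makespan and for other objectives that depend only on the final loads.\footnote{$\Ot(\cdot)$ hides powers of $\log(n/\eps)$. In Theorems~\ref{thm:linear} and~\ref{thm:half} it also hides powers of $\log Z$, where $Z\ge2$ bounds the absolute values of the input numbers. Hidden constants and powers may depend on $m$.}

The two-machine problem is a special case of \emph{half-product minimization}, introduced by Badics and Boros~\cite{BB98}. The task is to minimize
\begin{equation}\label{eq:half}
H(v)=\sum_{i<j}a_ib_jv_iv_j+\sum_jc_jv_j+K\qquad\text{over }v\in\{0,1\}^n,
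\end{equation}
where all coefficients are integers and $a_j,b_j\ge0$. We call $H$ \emph{plain} if $K=0$, and \emph{positive}~\cite{JKKW05} if $\sum_jc_jv_j+K\ge0$ for all $v$. Half-products model many scheduling problems (see the survey~\cite{KS12}). The best known running time is $O(n^2/\eps)$, due to Erel and Ghosh~\cite{EG08} for plain half-products and to Kellerer and Strusevich~\cite{KS13} for positive convex ones.

\subsection{Our Results}

Our main result answers the above question in the negative.

\begin{theorem}\label{thm:main}
For every fixed $m\ge2$, there is a deterministic FPTAS for $\Qm$ with running time $\Ot\big(n\,(n/\eps)^{(m-1)/2}\big)$.
\end{theorem}

Thus the number of states per job is the square root of what trimming needs. The dependence on the accuracy is $1/\sqrt\eps$ for two machines and $1/\eps$ for three. On identical machines, we can make the dependence on $n$ near-linear at the price of a larger exponent.

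\begin{theorem}\label{thm:linear}
For every fixed $m\ge2$, there is a deterministic FPTAS for $\Pm$ with running time $\Ot\big(n+(1/\eps)^{(3m-1)/4}\big)$.
\end{theorem}

This exponent is still below $m-1$ when $m\ge4$. We also obtain the square-root saving for half-products.

\begin{theorem}\label{thm:half}
Let $H$ be a plain or positive half-product with minimum $H^*$. A vector $v$ with $H(v)\le H^*+\eps|H^*|$ can be computed deterministically in $\Ot(n^{1.5}/\sqrt\eps)$ time.
\end{theorem}

The exponents of $1/\eps$ in Theorems~\ref{thm:main} and~\ref{thm:half} cannot be lowered without progress on exact algorithms. Recall that $m$-way Partition asks whether $n$ positive integers with sum $T$ can be divided into $m$ parts of equal sum.

\begin{proposition}\label{prop:barrier}
If $\Pm$ has an FPTAS with running time $\mathrm{poly}(n,\log Z)\cdot(1/\eps)^c$, then $m$-way Partition can be solved in $\mathrm{poly}(n,\log T)\cdot T^{2c}$ time. Such an FPTAS for plain half-products solves Subset Sum with target $t$ in $\mathrm{poly}(n,\log t)\cdot t^{2c}$ time.
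\end{proposition}
\begin{proof}
We use the standard reductions. Given integers $p_1,\dots,p_n$, set $w_j=p_j$. A schedule without idle time and with loads $L_1,\dots,L_m$ costs $\frac12\sum_aL_a^2+\frac12\sum_jp_j^2$. So the optimal cost tells whether all loads can be equal. This cost is an integer of value at most $T^2$, and hence the FPTAS finds it when $\eps=1/(2T^2)$.

For Subset Sum with integers $a_1,\dots,a_n\le t$, the function $(\sum_ja_jv_j-t)^2-t^2$ is a plain half-product. Its minimum is an integer in $[-t^2,0]$, and equals $-t^2$ exactly on yes-instances. Take $\eps=1/(2t^2)$.
\end{proof}

An exponent $c<(m-1)/2$ would therefore beat the $O(nT^{m-1})$-time dynamic program for $m$-way Partition. Whether that is possible is left open in~\cite{BDW26}. We state the barrier as a reduction and do not assume SETH, since recent preprints claim to refute that hypothesis (see the discussion in~\cite{CHL+26}). We do not claim that the dependence on $n$ in Theorem~\ref{thm:main}, or the exponent in Theorem~\ref{thm:linear}, is optimal.

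\subsection{Technical Overview}

Sort the jobs by nonincreasing ratio $w_j/p_j$, and cut the list into a prefix and a suffix. The cost of an assignment is a term that depends on the prefix, plus a term that depends on the suffix, plus one inner product $\langle x,y\rangle$ in dimension $d=m-1$. The vector $x$ records the loads of the prefix, and $y$ records the weights of the suffix. Trimming keeps one prefix for each cell of a grid of mesh $h$ in the space of $x$. Exchanging two prefixes of a cell changes $\langle x,y\rangle$ by about $h$. We want a grid of the same dimension in which an exchange loses only $h^2$.

\paragraph{Making the loss quadratic.}
For a fixed suffix, the cost is linear in $x$ and in the value of the prefix. So only prefixes on a lower convex hull matter. It is classical that a convex surface of dimension $d$ can be approximated within $h^2$ by $O(h^{-d})$ pieces~\cite{Dud74,Rot92}. This fact underlies approximate convex Pareto sets~\cite{DY08}. It also underlies max-plus methods in optimal control, which represent value functions by quadratic functions~\cite{FM00,AGL08,GMQ11}. For half-products the hull is planar, and a direct pruning rule of this kind suffices.

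\paragraph{Avoiding convex hulls.}
In higher dimensions we use a quadratic penalty, in the spirit of the max-plus methods, in a way that needs no geometric computation. Every prefix carries a \emph{prediction} $q$ of the unknown vector $y$. We file it under the \emph{label} $z=x-q$, and for each label we keep the prefix that minimizes its own value plus $\frac12\|q\|^2$. The reason is the identity
\[
\langle x,y\rangle+\tfrac12\|y-q\|^2=\tfrac12\|q\|^2+\langle z,y\rangle+\tfrac12\|y\|^2 .
\]
It shows that the kept prefix minimizes the true cost plus half the squared prediction error, simultaneously for all suffixes. To put $z$ on the grid we perturb only the prediction. The load vector $x$ is never rounded. The perturbation thus enters only through a square, and we lose $O(h^2)$ per job.

\paragraph{Changing the scale.}
As we move through the list, $x$ grows and $y$ shrinks, so both have to be rescaled. Rescaling doubles the prediction error. We compensate by trying polylogarithmically many corrections of each prediction, one of which divides the error by three up to an additive $O(h)$. A large gap between consecutive ratios would force many rescalings, but there the instance splits into almost independent parts.

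\paragraph{Reducing the number of jobs.}
For Theorem~\ref{thm:linear}, we glue consecutive small jobs into $\Ot(1/\eta)$ batches. A direct estimate gives a relative loss of order $\eta$, and we prove that the loss is $\Ot(\eta^2)$. In an optimal fractional assignment, a batch causes a first-order loss only if the marginal costs of two machines cross inside it. The loss is proportional to the difference of their loads. By a discrete form of Rolle's theorem, this difference changes sign between crossings, so its sum over all crossings is small.

\subsection{Further Related Works}

When $m$ is part of the input, the problem is strongly NP-hard. Skutella and Woeginger~\cite{SW00} gave a polynomial time approximation scheme for identical machines, Chekuri and Khanna~\cite{CK01} gave one for uniform machines, and Epstein and Levin~\cite{EL14} gave efficient schemes. For the related problem of minimizing a power sum of the loads, Chen, Tao and Verschae~\cite{CTV22} obtained running time $2^{\Ot(1/\sqrt\eps)}+n^{O(1)}$.

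Exact algorithms for fixed $m$ have also been revisited. Hermelin, Koana and Shabtay~\cite{HKS25} gave faster pseudo-polynomial algorithms in some regimes. Bringmann, Hermelin, Koana and Shabtay~\cite{BHKS26} obtained $O(n\min\{p_{\max},w_{\max}\}^{2m-2})$ time. Dhar et al.~\cite{DDG+26} gave faster exponential algorithms that combine meet-in-the-middle with linear programming queries.

\subsection{Paper Outline}

Section~\ref{sec:pre} fixes the notation and collects basic facts. Section~\ref{sec:frame} derives Theorem~\ref{thm:main} from a key lemma on bilinear programs, which is proved in Section~\ref{sec:key}. Sections~\ref{sec:identical} and~\ref{sec:half} prove Theorems~\ref{thm:linear} and~\ref{thm:half}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, and $\|\cdot\|$ denotes the Euclidean norm. Logarithms are binary, and a power of two may have a negative exponent. We assume without loss of generality that $\eps\le1/2$ and that the input accuracy is a power of two.

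Running times count comparisons, arithmetic operations, and roundings to an integer or to a power of two. All numbers in our algorithms are rationals with $O(\log(nZ/\eps))$ bits.

\subsection{Total Weighted Completion Time}

Processing times, weights and speeds are positive integers, and $s_1\ge\dots\ge s_m$. For a set $J$ of jobs, $p(J)$ and $w(J)$ denote its total processing time and total weight. Let $\rho_j=w_j/p_j$. We sort the jobs so that $\rho_1\ge\dots\ge\rho_n$, and define
\[
\rho_{n+1}=0,\qquad \delta_k=\rho_k-\rho_{k+1},\qquad P_k=p_1+\dots+p_k .
\]
By Smith's rule~\cite{Smi56}, it is optimal for each machine to process its jobs in this order without idle time, and the order among equal ratios does not affect the cost. A schedule is therefore an assignment $\sigma\colon[n]\to[m]$, and
\[
\cost(\sigma)=\sum_{i\le j,\ \sigma(i)=\sigma(j)}\frac{p_iw_j}{s_{\sigma(j)}} .
\]
Let $L_{k,a}$ be the total processing time of the jobs $j\le k$ on machine $a$. Let $W_{k,a}$ be the total weight of the jobs $j>k$ on machine $a$. We write $\OPT$ for the minimum cost, and $U=\sum_jw_jP_j/s_1$ for the cost of using only machine $1$. Parts (i) and (ii) of the next lemma go back to Eastman, Even and Isaacs~\cite{EEI64}.

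\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\cost(\sigma)=\sum_a\frac1{2s_a}\big(\sum_k\delta_kL_{k,a}^2+\sum_{j:\sigma(j)=a}p_jw_j\big)$.
\item $U/m\le\OPT\le U$.
\item Let $J$ be a set of jobs whose ratios lie in $[\rho^-,\rho^+]$, where $\rho^->0$. If processing $J$ alone on machine $a$ costs at most $c$, then $p(J)\le\sqrt{2s_ac/\rho^-}$ and $w(J)\le\sqrt{2s_ac\rho^+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Summing over the jobs on machine $a$, we have
\[
\sum_k\delta_kL_{k,a}^2=\sum_{i,j}p_ip_j\rho_{\max\{i,j\}}=2\sum_{i<j}p_iw_j+\sum_jp_jw_j .
\]
This gives (i). Since $s_a\le s_1$ and $\sum_aL_{k,a}^2\ge P_k^2/m$, part (i) shows that every assignment costs at least $U/m$. This gives (ii). For (iii), note that $s_ac\ge\sum_{i\le j}p_iw_j$, where $i,j\in J$. This sum is at least $\rho^-p(J)^2/2$ because $w_j\ge\rho^-p_j$. It is at least $w(J)^2/(2\rho^+)$ because $p_i\ge w_i/\rho^+$.
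\end{proof}

\section{Framework for Proving the Main Theorem}\label{sec:frame}

We reduce scheduling to the following multidimensional version of half-product minimization.

\begin{definition}\label{def:bilinear}
A \textbf{bilinear program} of dimension $d$ consists of $M$ items with $m$ options each. Option $a$ of item $k$ has vectors $\alpha_{k,a},\beta_{k,a}\in\mathbb Q^d$ and a number $\gamma_{k,a}\in\mathbb Q$. The value of $\sigma\colon[M]\to[m]$ is
\[
F(\sigma)=\sum_k\gamma_{k,\sigma(k)}+\sum_{i<k}\langle\alpha_{i,\sigma(i)},\beta_{k,\sigma(k)}\rangle ,
\]
and $F^*$ denotes the minimum value. For $0\le k\le M$, let
\[
x_k(\sigma)=\sum_{i\le k}\alpha_{i,\sigma(i)},\qquad y_k(\sigma)=\sum_{i>k}\beta_{i,\sigma(i)} .
\]
A \textbf{scale sequence} is a sequence $\lambda_0,\dots,\lambda_M$ of powers of two such that
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\lambda_k\in\{\lambda_{k-1},2\lambda_{k-1}\}$ for all $k\in[M]$, and
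\item every $\sigma$ with $F(\sigma)\le F^*+1$ satisfies $\|x_k(\sigma)\|_\infty\le8\lambda_k$ and $\|y_k(\sigma)\|_\infty\le8/\lambda_k$ for all $k$.
\end{enumerate}
\end{definition}

The main theorem rests on three lemmas. The first separates jobs with very different ratios, an idea also used in~\cite{SW00}.

\begin{lemma}\label{lem:split}
Let $0<g\le1/2$. Divide the jobs into blocks by cutting between $j$ and $j+1$ whenever $\rho_{j+1}<g^2\rho_j$. Let $\cost_b(\sigma)$ be the cost of $\sigma$ on the instance that consists of block $b$ alone. Then every $\sigma$ satisfies
\[
\sum_b\cost_b(\sigma)\le\cost(\sigma)\le(1+4g)\sum_b\cost_b(\sigma).
\]
\end{lemma}

The second lemma turns a block into a bilinear program.

\begin{lemma}\label{lem:encode}
Let $0<g\le1/2$, and consider an instance with $\rho_{j+1}\ge g^2\rho_j$ for all $j<n$. In $O(n\log(1/g))$ time, we can construct a bilinear program of dimension $m-1$ with $O(n\log(1/g))$ items, together with a scale sequence. Its items are the jobs and some dummy items. The value of a solution is $\cost(\sigma)/U$, where $\sigma$ is its restriction to the jobs.
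\end{lemma}

The third lemma is the key lemma.

\begin{lemma}\label{lem:key}
Let $d$ and $m$ be fixed, and let $0<\eps\le1/2$. Given a bilinear program of dimension $d$ with $M$ items and a scale sequence, we can deterministically compute a solution of value at most $F^*+\eps$ in $O\big(M(M/\eps)^{d/2}\log^d(2M)\big)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sort the jobs, and form the blocks of Lemma~\ref{lem:split} with $g=\eps/12$. Consider a block $b$ as an instance of its own, with $n_b$ jobs, optimum $\OPT_b$, and single-machine cost $U_b$. Apply Lemma~\ref{lem:encode} to it, and then Lemma~\ref{lem:key} with accuracy $\eps/(3m)$. By Lemma~\ref{lem:basic}(ii), the resulting assignment of the block costs at most
\[
\OPT_b+\frac{\eps U_b}{3m}\le\Big(1+\frac\eps3\Big)\OPT_b .
\]
Let $\sigma$ be the union of these assignments. The first inequality of Lemma~\ref{lem:split}, applied to an optimal assignment, gives $\sum_b\OPT_b\le\OPT$. The second then gives
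\[
\cost(\sigma)\le(1+\eps/3)^2\,\OPT\le(1+\eps)\OPT .
\]
Block $b$ takes $\Ot(n_b(n_b/\eps)^{(m-1)/2})$ time, and $\sum_bn_b=n$.
\end{proof}

We prove Lemmas~\ref{lem:split} and~\ref{lem:encode} in the rest of this section, and the key lemma in Section~\ref{sec:key}.

\subsection{Proof of Lemma~\ref{lem:split}}

\begin{proof}
Number the blocks in order. Let $J_{b,a}$ be the set of jobs of block $b$ on machine $a$, and let $c_{b,a}$ be the cost of processing $J_{b,a}$ alone on that machine. Then
\[
\cost(\sigma)=\sum_{a,b}c_{b,a}+\sum_a\sum_{b<b'}\frac{p(J_{b,a})\,w(J_{b',a})}{s_a}.
\]
The first sum equals $\sum_b\cost_b(\sigma)$, which proves the lower bound.

There are $b'-b$ cuts between blocks $b$ and $b'$. So the largest ratio in block $b'$ is at most $g^{2(b'-b)}$ times the smallest ratio in block $b$. Lemma~\ref{lem:basic}(iii) gives
\[
\frac{p(J_{b,a})\,w(J_{b',a})}{s_a}\le2g^{b'-b}\sqrt{c_{b,a}c_{b',a}}\le g^{b'-b}(c_{b,a}+c_{b',a}).
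\]
When we sum over all pairs of blocks, each $c_{b,a}$ gets a coefficient of at most $2\sum_{i\ge1}g^i\le4g$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:encode}}

\begin{proof}
Index the $m-1$ coordinates by the machines $2,\dots,m$, and let $e_2,\dots,e_m$ be the unit vectors. Let $\theta_a$ be the power of two with $\theta_a\le\sqrt{s_a}<2\theta_a$. For each job $j$, create an item with the options
\begin{align*}
\alpha_{j,1}&=0,&\beta_{j,1}&=-\frac{w_j}{s_1U}\sum_{a\ge2}\theta_ae_a,&\gamma_{j,1}&=\frac{w_jP_j}{s_1U},\\
\alpha_{j,a}&=\frac{p_j}{\theta_a}e_a,&\beta_{j,a}&=\frac{\theta_aw_j}{s_aU}e_a,&\gamma_{j,a}&=\frac{w_jp_j}{s_aU}\qquad(a\ge2).
\end{align*}
The coordinates of $x_k(\sigma)$ and $y_k(\sigma)$ are then
\[
x_{k,a}=\frac{L_{k,a}}{\theta_a},\qquad y_{k,a}=\frac{\theta_a}{U}\Big(\frac{W_{k,a}}{s_a}-\frac{W_{k,1}}{s_1}\Big).
\]
If $\sigma(j)=a$, then
\[
\gamma_{j,a}+\langle x_{j-1}(\sigma),\beta_{j,a}\rangle=\frac{w_j(L_{j-1,a}+p_j)}{s_aU}=\frac{w_jC_j}U .
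\]
For $a=1$, this uses $P_j-\sum_{b\ge2}L_{j-1,b}=L_{j-1,1}+p_j$. Summing over $j$ gives $F(\sigma)=\cost(\sigma)/U$. In particular, $F^*\le1$.

Next we bound the vectors. Let $\nu_j$ be the power of two with $\nu_j\le\sqrt{U/\rho_j}<2\nu_j$. The sequence $(\nu_j)$ is nondecreasing, and $\nu_{j+1}/\nu_j\le2/g$. Suppose that $F(\sigma)\le F^*+1$. Then $\cost(\sigma)\le2U$, so Lemma~\ref{lem:basic}(iii) applies with $c=2U$ to every set of jobs that share a machine. For $k\ge1$, it gives
\[
0\le x_{k,a}\le\frac{2\sqrt{s_aU/\rho_k}}{\theta_a}\le4\sqrt{U/\rho_k}\le8\nu_k .
\]
For $k<n$, since $s_1\ge s_a$, it shows that both $W_{k,a}/s_a$ and $W_{k,1}/s_1$ lie in $[0,2\sqrt{U\rho_{k+1}/s_a}]$. Hence
\[
|y_{k,a}|\le2\sqrt{\rho_{k+1}/U}\le2/\nu_{k+1}.
\]
Moreover, $x_0=y_n=0$. Thus, for $1\le k<n$, the vectors $x_k$ and $y_k$ satisfy Definition~\ref{def:bilinear}(ii) with every scale in $[\nu_k,\nu_{k+1}]$. The scale $\nu_1$ works for $k=0$, and $\nu_n$ works for $k=n$.

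Set $\lambda_0=\nu_1$, and give the item of job $j$ the scale $\nu_j$. Between jobs $k$ and $k+1$, insert one dummy item for each power of two strictly between $\nu_k$ and $\nu_{k+1}$, in increasing order, with that power as its scale. All data of a dummy item are zero, so it changes neither the value nor the vectors. The result is a scale sequence, and each job is followed by at most $\log(2/g)$ dummy items.
\end{proof}

\section{Approximating Bilinear Programs}\label{sec:key}

In this section we prove Lemma~\ref{lem:key}. Let $h$ be the largest power of two with $(M+1)dh^2\le\eps$, and let $\ell$ be the smallest integer with $2^\ell h\ge3\sqrt\eps$. Then $h=\Theta(\sqrt{\eps/M})$ and $1\le\ell=O(\log(2M))$. We define a grid of labels and a set of corrections:
\[
G=h\mathbb Z^d\cap[-17,17]^d,\qquad R=\{0\}\cup\{\pm2^ih:0\le i\le\ell\}.
\]

\begin{lemma}\label{lem:correct}
For every real $v$ with $|v|\le3\sqrt\eps$, some $t\in R$ satisfies $|v-t|\le|v|/3+h/2$.
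\end{lemma}
\begin{proof}
By symmetry, assume that $v\ge0$. If $v\le h$, then $0$ or $h$ is within $h/2$ of $v$. Otherwise $2^ih\le v\le2^{i+1}h$ for some $0\le i<\ell$, and the nearer endpoint is within $v/3$ of $v$.
\end{proof}

\subsection{States and Their Potential}

A \emph{prefix} of length $k$ is a choice $\pi$ of options for the items $1,\dots,k$. We write $F(\pi)$ for its value in the program restricted to these items, and $x(\pi)$ for the sum of its $\alpha$-vectors. Concatenation is denoted by $\circ$.

\begin{definition}
A \textbf{state} at stage $k$ is a pair $(\pi,z)$, where $\pi$ is a prefix of length $k$ and $z\in h\mathbb Z^d$ is its \textbf{label}. Its \textbf{prediction} and its \textbf{score} are
\[
q(\pi,z)=\frac{x(\pi)}{\lambda_k}-z,\qquad\score(\pi,z)=F(\pi)+\tfrac12\|q(\pi,z)\|^2 .
\]
\end{definition}

For the analysis, fix an optimal solution $\sigma^*$. Let $\tau_k$ be its restriction to the items $k+1,\dots,M$, and let $Y_k=\lambda_ky_k(\sigma^*)$. The \emph{error} of a state at stage $k$ is the vector $Y_k-q(\pi,z)$, and its \emph{potential} is
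\[
\Phi_k(\pi,z)=F(\pi\circ\tau_k)+\tfrac12\|Y_k-q(\pi,z)\|^2 .
\]
The algorithm cannot compute potentials. It can, however, compare the potentials of two states that have the same label.

\begin{lemma}\label{lem:compare}
The difference $\Phi_k(\pi,z)-\score(\pi,z)$ depends on $k$ and $z$, but not on $\pi$.
\end{lemma}
\begin{proof}
Let $X=x(\pi)/\lambda_k$ and $q=X-z$. Let $F(\tau_k)$ be the value of $\tau_k$ in the program restricted to its items. Then $F(\pi\circ\tau_k)=F(\pi)+\langle X,Y_k\rangle+F(\tau_k)$. Therefore,
\begin{align*}
\Phi_k(\pi,z)&=F(\pi)+\langle X,Y_k\rangle+F(\tau_k)+\tfrac12\|Y_k\|^2-\langle q,Y_k\rangle+\tfrac12\|q\|^2\\
&=\score(\pi,z)+\langle z,Y_k\rangle+F(\tau_k)+\tfrac12\|Y_k\|^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} keeps a table $\mathcal T_k$ with at most one state for each label in $G$. It extends every stored prefix by every option, updates the prediction accordingly, and tries every correction in $R^d$.

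\begin{algorithm}[ht]
\caption{\texttt{Predict-and-Prune}}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a bilinear program, a scale sequence $\lambda_0,\dots,\lambda_M$, and $\eps$
\Statex \textbf{Output:} a solution of value at most $F^*+\eps$
\State $\mathcal T_0:=\{(\emptyset,z):z\in G\}$
\For{$k:=1,\dots,M$}
  \State $\mathcal T_k:=\emptyset$ and $\mu:=\lambda_k/\lambda_{k-1}$
  \ForAll{$(\pi,z)\in\mathcal T_{k-1}$, $a\in[m]$ and $t\in R^d$}
    \State $\pi':=\pi\circ a$
    \State $\hat q:=\mu\,q(\pi,z)-\lambda_k\beta_{k,a}+t$
    \State $z':=$ a point of $h\mathbb Z^d$ nearest to $x(\pi')/\lambda_k-\hat q$
    \If{$z'\in G$}
      \State add $(\pi',z')$ to $\mathcal T_k$
      \State if two states of $\mathcal T_k$ have label $z'$, keep only one of minimum score
    \EndIf
  \EndFor
\EndFor
\State \Return a prefix $\pi$ in $\mathcal T_M$ that minimizes $F(\pi)$
\end{algorithmic}
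\end{algorithm}

We begin with the running time.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} runs in $O\big(M(M/\eps)^{d/2}\log^d(2M)\big)$ time.
\end{lemma}
\begin{proof}
Each table is an array indexed by $G$. We represent a prefix by its value, its vector, its last option, and a pointer to its predecessor. Since
\[
F(\pi')=F(\pi)+\gamma_{k,a}+\langle x(\pi),\beta_{k,a}\rangle,\qquad x(\pi')=x(\pi)+\alpha_{k,a},
\]
one iteration of the inner loop takes constant time. A stage has at most $m\,|G|\,|R|^d$ iterations, where $|G|=O((M/\eps)^{d/2})$ and $|R|=O(\log(2M))$.
\end{proof}

Correctness follows from the next lemma.

\begin{lemma}\label{lem:invariant}
For each $0\le k\le M$, the table $\mathcal T_k$ contains a state of potential at most $F^*+(k+1)dh^2$.
\end{lemma}
\begin{proof}
The stated bound never exceeds $F^*+\eps$. Since $F(\pi\circ\tau_k)\ge F^*$ for every prefix $\pi$, every state $(\pi,z)$ with error $u$ satisfies
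\begin{equation}\label{eq:small}
\Phi_k(\pi,z)\le F^*+\eps\quad\Longrightarrow\quad F(\pi\circ\tau_k)\le F^*+\eps\ \text{ and }\ \|u\|\le\sqrt{2\eps}\le1 .
\end{equation}

We use induction on $k$. For $k=0$, let $z$ be a point of $h\mathbb Z^d$ nearest to $-Y_0$. It lies in $G$ because $\|Y_0\|_\infty\le8$. The state $(\emptyset,z)$ has error $Y_0+z$, and hence potential at most $F^*+dh^2/8$.

Now let $(\pi,z)\in\mathcal T_{k-1}$ have potential at most $F^*+kdh^2$, and let $u$ be its error. Put $a=\sigma^*(k)$ and $\pi'=\pi\circ a$. Then $\pi'\circ\tau_k$ and $\pi\circ\tau_{k-1}$ are the same solution, which we call $\sigma$. By \eqref{eq:small}, each coordinate of $\mu u$ has absolute value at most $2\sqrt{2\eps}\le3\sqrt\eps$. Lemma~\ref{lem:correct} gives a correction $t\in R^d$ with
\[
|\mu u_i-t_i|\le\tfrac23|u_i|+\tfrac h2\qquad\text{for all }i\in[d].
\]
Consider the iteration of the inner loop for $(\pi,z)$, $a$ and $t$. It produces a state $(\pi',z')$. Let $u'$ be the error of this state.

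We first bound its potential. We have $Y_k=\mu Y_{k-1}-\lambda_k\beta_{k,a}$, and so $Y_k-\hat q=\mu u-t$. The choice of $z'$ gives $\|q(\pi',z')-\hat q\|_\infty\le h/2$. Hence $|u'_i|\le\frac23|u_i|+h$, and
\[
(u_i')^2\le2\big(\tfrac23u_i\big)^2+2h^2\le u_i^2+2h^2 .
\]
It follows that
\[
\Phi_k(\pi',z')=F(\sigma)+\tfrac12\|u'\|^2\le\Phi_{k-1}(\pi,z)+dh^2\le F^*+(k+1)dh^2 .
\]

Next we check that $z'\in G$. By the definitions of the prediction and the error,
\[
z'=x_k(\sigma)/\lambda_k-Y_k+u' .
\]
By \eqref{eq:small}, we have $F(\sigma)\le F^*+1$ and $\|u'\|_\infty\le1$. Definition~\ref{def:bilinear}(ii), applied to $\sigma$ and to $\sigma^*$, yields $\|z'\|_\infty\le8+8+1=17$.

So $(\pi',z')$ is added to $\mathcal T_k$. The state that finally holds the label $z'$ has no larger score. By Lemma~\ref{lem:compare}, it has no larger potential.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
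The suffix $\tau_M$ is empty, so $F(\pi)\le\Phi_M(\pi,z)$ for every state at stage $M$. By Lemma~\ref{lem:invariant}, the output of Algorithm~\ref{alg:main} has value at most $F^*+(M+1)dh^2\le F^*+\eps$. Lemma~\ref{lem:time} gives the running time.
\end{proof}

\section{Identical Machines}\label{sec:identical}

In this section all speeds are $1$, and we prove Theorem~\ref{thm:linear}. Let $r_c=\rho_1/2^c$. \emph{Class} $c$ consists of the jobs with $r_c/2<\rho_j\le r_c$, and it is an interval of the job list. Let $S$ be the number of nonempty classes, so that $S\le1+2\log Z$. Define $\Lambda_c=2\sqrt{U/r_c}$, which increases with $c$. By Lemma~\ref{lem:basic}(iii),
\begin{equation}\label{eq:class}
P_k\le\Lambda_c\ \text{ for every job $k$ of class $c$,}\qquad\text{and}\qquad r_c\Lambda_c^2=4U .
\end{equation}

Fix $0<\eta\le1$. A job of class $c$ is \emph{large} if $p_j>\eta\Lambda_c$, and \emph{small} otherwise. We scan each class in order and cut it into intervals called \emph{batches}. A large job is a batch by itself. A \emph{small batch} starts with a small job, and is extended as long as its total processing time is at most $\eta\Lambda_c$ and its ratios differ by at most $\eta r_c$. This takes $O(n)$ time, where comparisons with $\eta\Lambda_c$ are made by squaring.

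\begin{lemma}\label{lem:batch}
There are $O(S/\eta)$ batches. Some assignment that is constant on every batch has cost at most $(1+7m^4S\eta^2)\OPT$.
\end{lemma}

We construct this assignment by rounding an optimal solution of a convex relaxation. Such relaxations of weighted completion time were used by Skutella~\cite{Sku01}. Ours appears only in the analysis.

\subsection{Rounding a Fractional Assignment}

A \emph{fractional assignment} consists of numbers $\xi_{j,a}\ge0$ with $\sum_a\xi_{j,a}=1$ for each job $j$. Let
\[
L_{k,a}(\xi)=\sum_{j\le k}p_j\xi_{j,a},\qquad Q(\xi)=\frac12\sum_{k,a}\delta_kL_{k,a}(\xi)^2 .
\]
By Lemma~\ref{lem:basic}(i), an integral assignment has $\cost(\sigma)=Q(\sigma)+\frac12\sum_jp_jw_j$.

Let $\sigma^*$ be an optimal integral assignment. Let $\xi$ minimize $Q$ among the fractional assignments that agree with $\sigma^*$ on the large jobs. Then $Q(\xi)\le Q(\sigma^*)$. The partial derivative of $Q$ at $\xi$ with respect to $\xi_{j,a}$ is $p_j\varphi_{j,a}$, where
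\[
\varphi_{j,a}=\sum_{k\ge j}\delta_kL_{k,a}(\xi).
\]
Moving a fraction of a small job to another machine cannot decrease $Q$. Therefore,
\begin{equation}\label{eq:kkt}
\varphi_{j,a}=\min_b\varphi_{j,b}\qquad\text{whenever $j$ is small and $\xi_{j,a}>0$.}
\end{equation}
Let $\sigma$ be any assignment that agrees with $\sigma^*$ on the large jobs. Expanding the quadratic function $Q$ at $\xi$ and using \eqref{eq:kkt}, we obtain $Q(\sigma)-Q(\xi)=E_1+E_2$, where
\[
E_1=\sum_{j\text{ small}}p_j\big(\varphi_{j,\sigma(j)}-\min_b\varphi_{j,b}\big),\qquad
E_2=\frac12\sum_{k,a}\delta_k\big(L_{k,a}(\sigma)-L_{k,a}(\xi)\big)^2 .
\]
We choose $\sigma$ by the prefix rounding argument of B\'ar\'any and Grinberg~\cite{BG81}.

\begin{lemma}\label{lem:round}
There is an assignment $\sigma$ that agrees with $\sigma^*$ on the large jobs and satisfies the following.
\begin{enumerate}[label={\normalfont(\roman*)}]
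\item Each small batch $I$ is placed on a single machine $a$, and $\xi_{i,a}>0$ for some $i\in I$.
\item $E_2\le2m^3S\eta^2U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially, a small batch $I$ has mass $\sum_{j\in I}p_j\xi_{j,a}$ on machine $a$. Call it \emph{split} if it has positive mass on at least two machines. We scan the small batches in order.

Suppose that $m$ of the scanned batches are split. The bipartite graph of positive masses between these batches and the machines has $2m$ vertices and at least $2m$ edges, so it contains a cycle. Alternately increase and decrease the masses along the cycle by a common amount, until one of them vanishes. This preserves the total mass of each batch and of each machine. Repeat until at most $m-1$ scanned batches are split, and then scan the next batch. At the end, move each split batch entirely to a machine on which it has positive mass. A zero mass never becomes positive, so (i) holds.

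Let $k$ be a job of class $c$. Consider the moment when we have finished with all small batches contained in $[k]$. Their total mass on each machine is the same as in $\xi$, and at most $m-1$ of them are changed later. At most one further small batch intersects $[k]$. Each of these batches has processing time at most $\eta\Lambda_c$. Hence $|L_{k,a}(\sigma)-L_{k,a}(\xi)|\le m\eta\Lambda_c$ for all $a$.

The numbers $\delta_k$ of class $c$ sum to at most $r_c$. By \eqref{eq:class}, the class contributes at most $\frac12r_c\cdot m\cdot(m\eta\Lambda_c)^2=2m^3\eta^2U$ to $E_2$.
\end{proof}

\subsection{Bounding the First-Order Term}

Fix a class $c$ and two distinct machines $a$ and $b$. Let $\psi_j=\varphi_{j,a}-\varphi_{j,b}$ and $D_k=L_{k,a}(\xi)-L_{k,b}(\xi)$. Then
\begin{equation}\label{eq:derivative}
\psi_i-\psi_j=\sum_{i\le k<j}\delta_kD_k\qquad\text{for all }i\le j.
\end{equation}
A small batch $I$ is \emph{critical} for $\{a,b\}$ if $\min_{j\in I}\psi_j\le0\le\max_{j\in I}\psi_j$ and $\psi$ is not identically zero on $I$.

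\begin{lemma}\label{lem:rolle}
Let $I_1,\dots,I_r$ be the batches of class $c$ that are critical for $\{a,b\}$, in order. Then $\sum_{i=1}^r\max_{k\in I_i}|D_k|\le5\Lambda_c$.
\end{lemma}
\begin{proof}
By \eqref{eq:class}, the first and the last term are each at most $\Lambda_c$. For $1<i<r$, let $K_i$ be the interval from the first job of $I_{i-1}$ to the last job of $I_{i+1}$.

Suppose that $D$ is positive throughout $K_i$. By \eqref{eq:derivative}, $\psi$ is nonincreasing on $K_i$. It is nonpositive somewhere in $I_{i-1}$ and nonnegative somewhere in $I_{i+1}$. So it vanishes on all of $I_i$, which contradicts the fact that $I_i$ is critical. By symmetry, $D$ cannot be negative throughout $K_i$ either.

Thus $D$ takes both a nonpositive and a nonnegative value on $K_i$. Since $|D_k-D_{k-1}|\le p_k$, we get $|D_k|\le p(K_i)$ for all $k\in K_i$. The intervals $K_i$ lie in class $c$, and each job belongs to at most three of them. Hence $\sum_ip(K_i)\le3\Lambda_c$.
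\end{proof}

\begin{lemma}\label{lem:first}
The assignment $\sigma$ of Lemma~\ref{lem:round} satisfies $E_1\le10m^2S\eta^2U$.
\end{lemma}
\begin{proof}
Consider a job $j$ whose term in $E_1$ is positive. Let $I$ be its batch and $c$ its class. Let $a=\sigma(j)$, and let $b$ minimize $\varphi_{j,b}$. Then $a\ne b$, and the term equals $p_j\psi_j$ with $\psi_j>0$. By Lemma~\ref{lem:round}(i) and \eqref{eq:kkt}, some $i\in I$ has $\psi_i\le0$. So $I$ is critical for $\{a,b\}$. By \eqref{eq:derivative},
\[
\psi_j\le|\psi_j-\psi_i|\le|\rho_j-\rho_i|\max_{k\in I}|D_k|\le\eta r_c\max_{k\in I}|D_k| .
\]
Recall that $p(I)\le\eta\Lambda_c$. By Lemma~\ref{lem:rolle}, the terms that belong to one class and one pair $\{a,b\}$ sum to at most $\eta\Lambda_c\cdot\eta r_c\cdot5\Lambda_c=20\eta^2U$. There are $S$ classes and at most $m^2/2$ pairs.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
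By \eqref{eq:class}, a class has at most $1/\eta$ large jobs. A small batch that is not the last batch of its class ends for one of two reasons. The batch and the next job may together exceed processing time $\eta\Lambda_c$. This happens at most $2/\eta$ times, because each job is counted at most twice. Otherwise the ratio drops by more than $\eta r_c$ from the first job of the batch to the first job of the next one. This happens at most $1/\eta$ times. So there are $O(S/\eta)$ batches.

The assignment $\sigma$ of Lemma~\ref{lem:round} is constant on every batch. By Lemmas~\ref{lem:round} and~\ref{lem:first}, and since $m\ge2$ and $U\le m\,\OPT$,
\[
\cost(\sigma)-\OPT\le Q(\sigma)-Q(\xi)\le(10m^2+2m^3)S\eta^2U\le7m^4S\eta^2\,\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\eta$ be the largest power of two with $7m^4S\eta^2\le\eps/3$. Replace each batch $I$ by one job with processing time $p(I)$ and weight $w(I)$. The new instance has $N=O(S^{1.5}/\sqrt\eps)$ jobs. The ratio of a new job lies between the extreme ratios of its batch, so the new jobs are still sorted by ratio.

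Assignments of the new instance correspond to assignments $\sigma$ of the original instance that are constant on every batch. The new cost of $\sigma$ is $\cost(\sigma)+\kappa$, where
\[
\kappa=\sum_I\ \sum_{i<j,\ i,j\in I}p_jw_i
\]
does not depend on $\sigma$. Ratios within a class differ by a factor of at most two, so $p_jw_i\le2p_iw_j$ for each of these pairs. Hence $\kappa\le2\cost(\sigma)$ for every such $\sigma$.

Apply Theorem~\ref{thm:main} to the new instance with accuracy $\eps/9$, and let $\hat\sigma$ be the result. Let $\sigma$ be the assignment of Lemma~\ref{lem:batch}. Then
\[
\cost(\hat\sigma)\le\cost(\sigma)+\frac\eps9\big(\cost(\sigma)+\kappa\big)\le\Big(1+\frac\eps3\Big)^2\OPT\le(1+\eps)\OPT .
\]
The running time is $O(n\log n)+\Ot(N(N/\eps)^{(m-1)/2})$. Since $S=O(\log Z)$, this is $\Ot(n+(1/\eps)^{(3m-1)/4})$.
\end{proof}

\section{Half-Products}\label{sec:half}

A half-product is a bilinear program of dimension one, but it need not come with a scale sequence. We therefore prune the planar hull directly, by discretizing both arguments and slopes (compare~\cite{Rot92,DY08}).

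\begin{lemma}\label{lem:lines}
Let $V\ge2$ be an integer and let $0<\eta\le1$. Given $N$ linear functions with integer slopes in $[0,V]$, we can select $O(\eta^{-1}\log V)$ of them in $O(N\log(2N)+\eta^{-1}\log V)$ time so that the following holds. For every integer $B\in[0,V]$, there are a given function $f$ of minimum value at $B$ and a selected function $f'$ such that $f'(B)\le f(B)+\eta^2AB$, where $A$ is the slope of $f$.
\end{lemma}
\begin{proof}
Starting from $i=0$, partition the integers in $[0,V]$ into consecutive intervals of the form $[i,\lfloor(1+\eta)i\rfloor]$, truncating the last one. There are $O(\eta^{-1}\log V)$ intervals.

Let $f_B$ be the function of minimum value at $B$, with ties broken by smaller slope. Its slope $A_B$ is nonincreasing in $B$. Define the \emph{type} of $B$ as the pair of intervals that contain $B$ and $A_B$. Both components are monotone in $B$, so only $O(\eta^{-1}\log V)$ types occur. For each of them, select $f_{B'}$, where $B'$ is the smallest integer of that type. This can be done within the stated time by computing the lower envelope and sweeping over it.

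Let $B\ge B'$ have the same type as $B'$. Since $f_{B'}(B')\le f_B(B')$, we have
\[
f_{B'}(B)-f_B(B)\le(A_{B'}-A_B)(B-B')\le\eta A_B\cdot\eta B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\Gamma(v)=\sum_{i<j}a_ib_jv_iv_j$ be the quadratic part of \eqref{eq:half}. We claim that
\begin{equation}\label{eq:gamma}
\Gamma(v)\le2\big(H(v)-H^*\big)+2|H^*|\qquad\text{for all }v .
\end{equation}
For a positive half-product, this follows from $0\le\Gamma(v)\le H(v)$. For a plain one, $H^*\le H(0)=0$. Set each coordinate of $v$ to zero independently with probability $1/2$. The expected value of $H$ becomes $\Gamma(v)/4+(H(v)-\Gamma(v))/2$, and it is at least $H^*$. Hence $\Gamma(v)\le2H(v)-4H^*$, which is \eqref{eq:gamma}.

Let $\eta$ be the largest power of two with $\eta^2\le\eps/(4n)$, and let $V=nZ$. For a prefix $\pi\in\{0,1\}^k$, define
\[
A(\pi)=\sum_{i\le k}a_i\pi_i,\qquad f_\pi(B)=H(\pi\circ0^{n-k})+A(\pi)B .
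\]
Let $\mathcal L_0$ contain only the empty prefix. To obtain $\mathcal L_k$, extend each prefix of $\mathcal L_{k-1}$ by $0$ and by $1$, and prune the resulting functions by Lemma~\ref{lem:lines}. With predecessor pointers, an extension takes constant time. We output the best vector of $\mathcal L_n$. The total time is $\Ot(n/\eta)=\Ot(n^{1.5}/\sqrt\eps)$.

Fix a minimizer $v^*$ of $H$. Let $\tau_k=(v^*_{k+1},\dots,v_n^*)$ and $B_k=\sum_{j>k}b_jv_j^*$. For prefixes of length $k$, the difference $H(\pi\circ\tau_k)-f_\pi(B_k)$ does not depend on $\pi$. Define
\[
\Delta_k=\min_{\pi\in\mathcal L_k}H(\pi\circ\tau_k)-H^*,
\]
so that $\Delta_0=0$. Before pruning at stage $k$, any extended prefix $\pi$ that minimizes $f_\pi(B_k)$ has $H(\pi\circ\tau_k)-H^*\le\Delta_{k-1}$. By \eqref{eq:gamma}, it satisfies
\[
A(\pi)B_k\le\Gamma(\pi\circ\tau_k)\le2(\Delta_{k-1}+|H^*|).
\]
Lemma~\ref{lem:lines} now gives $\Delta_k+|H^*|\le(1+2\eta^2)(\Delta_{k-1}+|H^*|)$. Therefore $\Delta_n\le(e^{\eps/2}-1)|H^*|\le\eps|H^*|$.
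\end{proof}

\section{Conclusion}

We gave a deterministic $\Ot(n(n/\eps)^{(m-1)/2})$-time FPTAS for total weighted completion time on $m$ identical or uniform machines. This halves the exponent of $1/\eps$ in Sahni's scheme~\cite{Sah76}, and any further improvement of that exponent would improve the classical dynamic program for $m$-way Partition.

The joint dependence on $n$ and $1/\eps$ remains open. With near-linear dependence on $n$, we reach only the exponent $(3m-1)/4$, and only on identical machines. It would be interesting to know whether $\Ot(n+(1/\eps)^{(m-1)/2})$ time is possible, already for $m=2$.

\end{document}
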